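\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The phase transition of additive Gaussian fields]{On the phase transition of planar additive Gaussian fields: Concentration, crossings, and critical level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the excursion sets of the planar Gaussian field obtained by adding $k$ independent copies of a stationary process, read along $k$ equally spaced directions. Its correlations do not decay along $k$ lines, so that the general theorems on Gaussian percolation do not apply, and its critical level had been determined only for $k=2$. We prove that the critical level is zero for every $k$, with no positivity assumption on the covariance. The same holds for every smooth stationary Gaussian field having a rotational symmetry of order at least three, provided its correlations decay, at a logarithmic rate, away from finitely many lines.
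\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Given a continuous, centered and stationary Gaussian field $f$ on $\R^2$, the basic problem of level set percolation is to compute the {\sl critical level}
$$\ell_c:=\inf\big\{\ell\in\R:\ \{f\leq \ell\}\text{ has an unbounded component with positive probability}\big\}\,.$$
Since $f$ and $-f$ have the same law, planar duality suggests that $\ell_c=0$, just as it suggests the value $1/2$ for bond percolation on $\Z^2$. Turning this into a proof requires some form of independence. Molchanov \& Stepanov \cite{MS} gave conditions for $\ell_c$ to be finite, and Alexander \cite{Al} proved the boundedness of level lines for positively correlated fields. Following the crossing estimates of Beffara \& Gayet \cite{BG}, the equality $\ell_c=0$ was obtained for the Bargmann--Fock field in \cite{RV}, and for a class of positively correlated fields in \cite{MV}. Muirhead, Rivera \& Vanneuville \cite{MRV} then removed the positivity assumption. Their theorem covers smooth fields with the symmetries of the square and a very slow decay of correlations. In all these proofs of $\ell_c=0$, the covariance has to tend to zero at infinity.

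Natural examples where it does not are the {\sl additive fields}
\begin{equation}\label{additive}
f(x):=\sum_{j=1}^k g_j(x\cdot u_j)\,,\qquad u_j:=\big(\cos(\pi j/k),\sin(\pi j/k)\big)\,,
\end{equation}
where $k\geq2$ and $g_1,\ldots,g_k$ are independent copies of a centered stationary Gaussian process $g$ on $\R$. Each value of $g_j$ is shared by a whole line, as in the dependent percolation models of \cite{Ho,Pe}. For $k=2$, Muirhead \cite{M1} proved that $\ell_c=0$, and that the excursion sets at this level have bounded components. The case of two directions is special. At scale $R$, the extreme values of one process are of the same size as those of the other one, and they produce straight barriers. For $k\geq 3$ these barriers disappear. If $g$ has unit variance, the highest line has height about $\sqrt{2\log R}$, while the sum of the other $k-1$ processes goes down to about $-\sqrt{2(k-1)\log R}$ along it. As far as we know, the value of $\ell_c$ was not known for any $k\geq3$.

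The purpose of this article is to determine this value. Our first result reads as follows.

\begin{theorem}\label{main1}
Let $k\geq 2$, and let $f$ be given by \eqref{additive}. Assume that $g$ is almost surely of class $C^1$, and that $\E[g(0)g(t)]=O\big((\log t)^{-2-\gamma}\big)$ as $t\to\infty$ for some $\gamma>0$. Then $\ell_c=0$. More precisely, almost surely:
\begin{enumerate}
\item[(i)] for every $\ell>0$, the set $\{f\leq\ell\}$ has exactly one unbounded component;
\item[(ii)] for every $\ell<0$, all components of $\{f\leq \ell\}$ are bounded;
\item[(iii)] for every $\ell\neq0$, all components of $\{f=\ell\}$ are bounded.
\end{enumerate}
\end{theorem}

The covariance of $g$ may change sign, so that the FKG inequality is not available. After a linear change of variables, the case $k=3$ is the field $g_1(x_1)+g_2(x_2)+g_3(x_1+x_2)$.

We shall obtain Theorem \ref{main1} from a more general and quantitative statement. Let $f$ be a centered stationary Gaussian field on $\R^2$, almost surely of class $C^1$, with covariance $\kappa(x):=\E[f(0)f(x)]$. We make two assumptions.
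\begin{enumerate}
\item[(H1)] The law of $f$ is invariant under a rotation of angle $\vartheta\notin\pi\Z$.
\item[(H2)] There exist pairwise non parallel unit vectors $u_1,\ldots,u_k$ and constants $C_0,\gamma>0$ such that
$$|\kappa(x)|\leq\sum_{j=1}^kK(|x\cdot u_j|)\,,\qquad\text{where }K(t):=C_0\big(\log(e+t)\big)^{-2-\gamma}\,.$$
\end{enumerate}

\begin{theorem}\label{main2}
Assume that {\rm (H1)} and {\rm (H2)} hold. Then $f$ satisfies conclusions {\rm (i)}, {\rm (ii)}, and {\rm (iii)} of Theorem \ref{main1}. In addition, there exists $c>0$ such that for every $\ell>0$ and all $r$ large enough (depending on $\ell$),
\begin{equation}\label{decay}
\P\Big(\{f>\ell\}\cap\overline B(0,2r)\text{ contains a path of diameter at least }r\Big)\leq 4\,e^{-c\ell\sqrt{\log r}}\,.
\end{equation}
\end{theorem}

The field \eqref{additive} satisfies (H1) with $\vartheta=\pi/k$, since $g(-\,\cdot)$ has the law of $g$, and it clearly satisfies (H2). One may also add to it an independent isotropic field, such as the Bargmann--Fock field or the random plane wave. Exponential decay cannot be expected in \eqref{decay}, see Remark \ref{rempoly}. Two questions are left open here: we do not treat the level $\ell=0$ itself, nor additive fields without a rotational symmetry. For $k=2$, both are covered by \cite{M1}.

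Let us describe the proof, and what it owes to earlier work. As in \cite{MRV}, we attach to each crossing event the level at which it starts to occur, we study these {\sl thresholds} by hypercontractivity in the manner of Chatterjee \cite{Ch} and Tanguy \cite{Tan}, and we find one good scale through a gluing argument due to Tassion \cite{Tas}. Three points have to be handled differently.

First, the concentration of a threshold is obtained in \cite{MRV} by showing that the saddle point responsible for it is unlikely to lie in any given ball. Here it would have to avoid whole strips. We get around this by averaging the threshold over translations, a device related to the use of translation invariance in \cite{BR,DRT}. The price is a small loss in the dimensions of the rectangles, which the gluing argument does not tolerate.

Second, we recover this loss by counting clusters. At a positive level there are no nearly straight crossings, because they would meet a rotated crossing of the opposite sign. Since a connected set of finite length has a tangent somewhere, large clusters must be long, hence few. It follows that a crossing can be lengthened by any bounded amount. The link between straight runs and length is familiar from Aizenman \& Burchard \cite{AB}.

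Third, distant boxes need not be nearly independent. However, a long path either visits two boxes which are not aligned with any of the $k$ lines, or it contains a nearly straight piece. The second possibility has already been excluded, and this allows us to pass from one good scale to all scales.

The plan is the following. Section \ref{secthr} contains the Gaussian estimates. In Section \ref{secpos} we rule out straight crossings and prove the lengthening lemma. Good scales are constructed in Section \ref{secglue}, and the proof of Theorem \ref{main2} is completed in Section \ref{secall}.

\section{Thresholds and their concentration}\label{secthr}

From now on $f$ satisfies (H1) and (H2). We choose the coordinate axes in such a way that
\begin{equation}\label{axes}
e_1\cdot u_j\neq 0\qquad\text{for every }j\in\{1,\ldots,k\}\,.
\end{equation}
The letters $c$ and $C$ denote positive constants depending only on the law of $f$ and on the data in (H1) and (H2). We shall use freely that $-f$ and $f(-\,\cdot)$ have the same law as $f$.

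\subsection{The threshold of a family of paths}

Let $\cP$ be a nonempty family of continuous paths, all contained in some compact set that we call a {\sl support} of $\cP$. Its threshold is
$$T_{\cP}=T_\cP(f):=\sup_{\Gamma\in\cP}\,\inf_{\Gamma}f\,.$$
Thus $T_\cP>t$ if and only if some path of $\cP$ lies in $\{f>t\}$. As a function of $f$, the threshold is nondecreasing, and $1$-Lipschitz for the uniform norm on the support.

A {\sl crossing} of a closed rectangle is a path in the rectangle joining two opposite sides. We write $H(w,h)$ and $V(w,h)$ for the thresholds of the horizontal and of the vertical crossings of $[0,w]\times[0,h]$. Planar duality gives $H(w,h)(f)=-V(w,h)(-f)$. Indeed, a horizontal and a vertical crossing always meet. Conversely, if $\{f>t\}$ contains no horizontal crossing, then the Hex lemma on a fine triangulation provides a vertical crossing in $\{f<t+\delta\}$ for any $\delta>0$. In particular,
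\begin{equation}\label{duality}
H(w,h)\text{ has the same law as }-V(w,h)\,.
\end{equation}
For a rectangle $Q$ of arbitrary orientation, the {\sl length} is the longer side, the {\sl width} is the shorter one, and $L_Q$ denotes the threshold of the lengthwise crossings.

Finally, $S(x,r)$ is the threshold of the paths of diameter at least $r$ contained in $\overline B(x,2r)$, and we set
$$p(r,t):=\P\big(S(0,r)>t\big)\,.$$
The left hand side of \eqref{decay} is $p(r,\ell)$. A path of diameter at least $r$ has a subpath of diameter exactly $r$, and the latter lies in $\overline B(x,2r)$ for some $x\in r\Z^2$. Hence, for $\Lambda\geq1$,
\begin{equation}\label{cover}
\P\Big(\{f>t\}\cap\overline B(0,\Lambda r)\text{ contains a path of diameter at least }r\Big)\leq C\Lambda^2p(r,t)\,.
\end{equation}

\subsection{Two Gaussian estimates}

Let $X=(f(x))_{x\in\Sigma}$ for a finite set $\Sigma\subset\R^2$, let $X'$ be an independent copy of $X$, and set $X_s:=sX+\sqrt{1-s^2}\,X'$ for $s\in[0,1]$. We recall two classical facts (see \cite{Ch,Ja}). If $F$ and $G$ are smooth and bounded with bounded gradients, then
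\begin{equation}\label{covformula}
{\rm Cov}\big(F(X),G(X)\big)=\int_0^1\sum_{x,y\in\Sigma}\kappa(x-y)\,\E\big[\partial_xF(X)\,\partial_yG(X_s)\big]\,ds\,.
\end{equation}
If $F$ is bounded and measurable, then Nelson's hypercontractivity theorem gives
\begin{equation}\label{nelson}
\E\big[F(X)F(X_s)\big]\leq\|F(X)\|^2_{L^{1+s}}\,.
\end{equation}

We apply these facts to variables $\chi(T_\cP)$, where $\chi:\R\to\R$ is bounded, nondecreasing and $1$-Lipschitz. To do so, we replace $f$ on each half-open square of the grid $n^{-1}\Z^2$ by its value at the lower left corner. This operation commutes with integer translations, and it turns $\chi(T_\cP)$ into a bounded function $F(X)$ of finitely many values of $f$, which is nondecreasing and $1$-Lipschitz for the maximum norm. After mollification, $F$ is smooth and satisfies
\begin{equation}\label{gradient}
\partial_xF\geq0\,,\qquad\sum_x\partial_xF\leq 1\,.
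\end{equation}
These approximations converge to $\chi(T_\cP)$ almost surely and boundedly. In the next two proofs, it is therefore enough to argue with $F(X)$.

The first estimate is a case of the sprinkled decoupling inequality of \cite{M2}.

\begin{lemma}\label{decoupling}
Let $T_1,T_2$ be thresholds of families with supports $\Sigma_1,\Sigma_2$, and assume that $|\kappa(x-y)|\leq\bar\kappa$ on $\Sigma_1\times\Sigma_2$. Then, for $t\in\R$ and $\delta>0$,
$$\P(T_1>t+\delta,\ T_2>t+\delta)\leq\P(T_1>t)\,\P(T_2>t)+\bar\kappa\,\delta^{-2}\,.$$
\end{lemma}

\begin{proof}
Let $\chi(s):=\min\{(s-t)_+,\delta\}$. By \eqref{covformula}, \eqref{gradient}, and the continuity of $\kappa$, we have ${\rm Cov}(\chi(T_1),\chi(T_2))\leq\bar\kappa$. It remains to observe that $\delta\mathbf 1_{\{s>t+\delta\}}\leq\chi(s)\leq\delta\mathbf 1_{\{s>t\}}$.
\end{proof}

The main point in the second estimate is that it is uniform over all families of paths, whatever their size.

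\begin{proposition}\label{concentration}
Let $\cP$ be a family of paths, let $\chi$ be as above, and let $W\geq2$ be an integer. Then the average
$$Y:=\frac1{2W+1}\sum_{z=-W}^W\chi\big(T_{\cP+ze_1}\big)$$
satisfies
$$\P\big(|Y-\E\chi(T_\cP)|\geq t\big)\leq 4\,e^{-ct\sqrt{\log W}}\qquad\forall t>0\,.$$
\end{proposition}

\begin{proof}
{\it Step 1.} After the approximation above, $Y$ is the average of $2W+1$ translates of a function $F$ satisfying \eqref{gradient}. We view $\mu(x):=\partial_xY$ as a random measure of mass at most one. By stationarity, $\E\mu$ is the average of the translates by $ze_1$, $|z|\leq W$, of a single measure of mass at most one.

Fix $j\in\{1,\ldots,k\}$, set $\rho:=\sqrt W$, and define for $i\in\Z$,
$$a_i:=\mu\big(\{x:(i-1)\rho\leq x\cdot u_j<(i+2)\rho\}\big)\,.$$
Then $0\leq a_i\leq1$ and $\sum_ia_i\leq3$. In view of \eqref{axes}, at most $C\rho$ of the translates of a given point belong to one of these strips. Hence
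\begin{equation}\label{deloc}
\E a_i\leq\sigma:=\min\{1,CW^{-1/2}\}\qquad\forall i\in\Z\,.
\end{equation}

\noindent{\it Step 2.} Let $\theta\in\R$ and $\Phi:=e^{\theta Y/2}$, so that $\partial_x\Phi=\frac\theta2\Phi\mu(x)$. We use a prime for quantities evaluated at $X_s$ instead of $X$. Two points with $|(x-y)\cdot u_j|\leq\rho$ belong to a common strip, and thus
$$\sum_{x,y}K\big(|(x-y)\cdot u_j|\big)\mu(x)\mu'(y)\leq K(\rho)+K(0)\sum_ia_ia_i'\,.$$
Define $q\geq2$ by $1/q=1/(1+s)-1/2$. By \eqref{nelson}, H\"older's inequality, and \eqref{deloc},
$$\E\big[\Phi a_i\,\Phi'a_i'\big]\leq\|\Phi a_i\|_{L^{1+s}}^2\leq\E\big[\Phi^2a_i\big]\,\big(\E a_i^{q/2}\big)^{2/q}\leq\E\big[\Phi^2a_i\big]\,\sigma^{(1-s)/2}\,.$$
We also have $\E[\Phi\Phi']\leq\E\Phi^2$. Both $K(\rho)$ and $\int_0^1\sigma^{(1-s)/2}\,ds$ are bounded by $C/\log W$. Summing over $i$ and $j$, we infer from \eqref{covformula} and (H2) that
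\begin{equation}\label{poincare}
{\rm Var}\big(e^{\theta Y/2}\big)\leq\frac{\nu\theta^2}4\,\E e^{\theta Y}\,,\qquad\text{with }\nu:=\frac C{\log W}\,.
\end{equation}

\noindent{\it Step 3.} Set $\Psi(\theta):=\E e^{\theta(Y-\E Y)}$. Inequality \eqref{poincare} reads $(1-\nu\theta^2/4)\Psi(\theta)\leq\Psi(\theta/2)^2$. Since $\Psi(2^{-n}\theta)^{2^n}\to1$, an iteration yields
$$\Psi(\pm\nu^{-1/2})\leq\prod_{n\geq0}(1-4^{-n-1})^{-2^n}\leq e^{2/3}<2\,.$$
This bound passes to the limit in the approximation. As $\E Y=\E\chi(T_\cP)$, the conclusion follows from Markov's inequality.
\end{proof}

The following consequence will replace the square root trick of positively correlated models.

\begin{corollary}\label{boost}
For every family $\cP$, every $t\in\R$, $\eps>0$, and every integer $W\geq2$,
\begin{align}
\P\Big(\max_{|z|\leq W}T_{\cP+ze_1}\leq t-\eps\Big)&\leq4\exp\Big(-c\,\eps\,\P(T_\cP\geq t)\sqrt{\log W}\Big)\,,\label{boost1}\\
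\P\Big(\min_{|z|\leq W}T_{\cP+ze_1}\geq t+\eps\Big)&\leq4\exp\Big(-c\,\eps\,\P(T_\cP\leq t)\sqrt{\log W}\Big)\,,\label{boost2}
\end{align}
where $z$ runs over the integers.
\end{corollary}

\begin{proof}
Let $\chi$ be the projection onto $[t-\eps,t]$. Then $\E\chi(T_\cP)\geq t-\eps+\eps\P(T_\cP\geq t)$, while $Y=t-\eps$ on the event in \eqref{boost1}. Hence \eqref{boost1} follows from Proposition \ref{concentration}. For \eqref{boost2}, we use the projection onto $[t,t+\eps]$ in the same way.
\end{proof}

\section{Crossings at a positive level}\label{secpos}

\subsection{Absence of straight crossings}

We first compare $f$ with a rotated copy of $-f$.

\begin{lemma}\label{thin}
There exists $A\geq1$, depending only on $\vartheta$, such that for every $\eps>0$ the quantity
$$q(r,\eps):=\sup\big\{\P(L_Q>\eps):\ Q\text{ a rectangle of width }a\geq r\text{ and length at least }Aa\big\}$$
tends to $0$ as $r\to\infty$.
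\end{lemma}

\begin{proof}
It is enough to consider rectangles $Q$ centered at the origin, of width $a$ and of length exactly $Aa$. Let $Q'$ be the rectangle with the same axes, of width $3a$ and length $(A-2)a$, and let $Q''$ be its image under the rotation of angle $\vartheta$. Since $\vartheta\notin\pi\Z$, we can fix $A$ so large that the long sides of $Q'$ and $Q''$ bound a parallelogram which does not meet their short sides. Then every lengthwise crossing of $Q'$ meets every lengthwise crossing of $Q''$.

Assume by contradiction that $\P(L_Q>\eps)$ stays bounded away from zero along a sequence of rectangles with $a\to\infty$. For $|z|\leq a$, a lengthwise crossing of $Q+ze_1$ contains a lengthwise crossing of $Q'$. By \eqref{boost1} with $W=\lfloor a\rfloor$, the set $\{f>0\}$ contains a lengthwise crossing of $Q'$ with probability tending to one. By (H1) and the symmetry $f\mapsto-f$, the same holds for $\{f<0\}$ and $Q''$. These two events are incompatible.
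\end{proof}

\subsection{Lengthening a crossing}

We now show that Lemma \ref{thin} limits the number of large clusters. The next lemma is deterministic. By a {\sl continuum} we mean a compact connected set.

\begin{lemma}\label{geometric}
Given $m,b>0$, there exist $\delta>0$ and a finite family $\mathcal R$ of rectangles, each of length at least $A$ times its width, with the following property. If a path $\Gamma\subset[0,2]\times[0,1]$ has diameter at least $b$, and lies within Hausdorff distance $\delta$ of a continuum $G$ with $\mathcal H^1(G)\leq m$, then $\Gamma$ contains a lengthwise crossing of some rectangle of $\mathcal R$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of continua $G\subset[-1,3]\times[-1,2]$ with $\mathcal H^1(G)\leq m$ and diameter at least $b/2$. By the theorems of Blaschke and Go\l\k{a}b (see \cite{AT}), $\mathcal K$ is compact for the Hausdorff distance.

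Let $G\in\mathcal K$. A continuum of finite length has an approximate tangent line at $\mathcal H^1$-almost every point (see \cite[Chapter 3]{Fa}). By connectedness, $\mathcal H^1(G\cap B(y,s))\geq s$ for $y\in G$ and $s<b/4$, so that an approximate tangent is a tangent in the Hausdorff sense. We can thus find $x\in G$, a line $\Delta$ through $x$, and $r=r_G\in(0,b/4)$ such that $G\cap\overline B(x,2r)$ lies within distance $r/(8A)$ of $\Delta$.

Consider a path $\Gamma$ of diameter at least $b$, within Hausdorff distance $r/(8A)$ of $G$. It has a point at distance at most $r/8$ from $x$, it leaves $B(x,r)$, and $\Gamma\cap\overline B(x,r)$ lies within distance $r/(4A)$ of $\Delta$. In coordinates centered at $x$ with first axis $\Delta$, the path $\Gamma$ therefore contains a lengthwise crossing of one of the two rectangles
$$\pm\big([r/4,3r/4]\times[-r/(4A),r/(4A)]\big)\,.$$
To conclude, we cover $\mathcal K$ by finitely many Hausdorff balls with centers $G$ and radii $r_G/(16A)$. We take for $\mathcal R$ the associated rectangles, and for $\delta$ the minimum of these radii, $b/4$, and $1$.
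\end{proof}

\begin{proposition}\label{lengthen}
Let $\eps,b,D>0$. Then
$$\limsup_{h\to\infty}\ \sup_{w\geq bh}\Big(\P\big(H(w,h)>2\eps\big)-\P\big(H(w+D,h)>\eps\big)\Big)\leq0\,.$$
\end{proposition}

\begin{proof}
{\it Step 1 (distinct clusters).} We may assume that $b\leq1$ and $h\geq\max\{2,D\}$. Fix $w\geq bh$, and set $n:=\lfloor h/D\rfloor$. For $i\in\{1,\ldots,n\}$, let $\mathcal E_i$ be the event that
\begin{enumerate}
\item[(a)] $\{f>2\eps\}$ contains a horizontal crossing of $[iD,iD+w]\times[0,h]$, and
\item[(b)] $\{f>\eps\}$ contains no horizontal crossing of $[(i-1)D,iD+w]\times[0,h]$.
\end{enumerate}
These events have a common probability $\pi$, which bounds the difference in the statement. Let $N$ be the number of them which occur, so that $\E N=n\pi$.

When $\mathcal E_i$ occurs, we choose a crossing as in (a), and we let $\Gamma_i$ be its part between the left side and the first point of abscissa $iD+bh$. Then $\Gamma_i\subset[0,2h]\times[0,h]$ has diameter at least $bh$. Let $U_i$ be the component of $\{f>\eps\}\cap(\R\times[0,h])$ containing $\Gamma_i$. It is path connected and has a point of abscissa $iD$. By (b), it has no point of abscissa at most $(i-1)D$. Consequently the sets $U_i$ are pairwise disjoint.

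\noindent{\it Step 2 (the total length).} For a closed unit square $\square$ of the lattice $\Z^2$, let $M_\square$ be the maximum of $|\nabla f|$ on the concentric square of side $3$. Since $f$ is Gaussian and of class $C^1$, we have $\E M_\square^2<\infty$ by Fernique's theorem. If $\Gamma_i$ meets $\square$ at a point $y$, then $U_i$ contains the intersection of $\R\times[0,h]$ with the disc of center $y$ and radius $\min\{1,\eps/M_\square\}$. Comparing areas, we find that at most $C(1+M_\square/\eps)^2$ of the paths $\Gamma_i$ meet $\square$. If $n_i$ denotes the number of unit squares met by $\Gamma_i$, then
$$\sum_in_i\leq Z:=C\sum_{\square}(1+M_\square/\eps)^2\,,\qquad \E Z\leq C_\eps h^2\,,$$
where the last sum runs over the squares meeting $[0,2h]\times[0,h]$.

\noindent{\it Step 3 (conclusion).} Fix $\lambda\in(0,1)$. If $N\geq\lambda h$ and $Z\leq h^2/\lambda$, then $n_i\leq h/\lambda^2$ for some $i$. The union of the boundaries of the squares met by $\Gamma_i$ is a continuum of length at most $4h/\lambda^2$, within Hausdorff distance $2$ of $\Gamma_i$. We rescale by $1/h$ and apply Lemma \ref{geometric} with $m=4/\lambda^2$. For $h$ large, it shows that $L_{hQ}>2\eps$ for some $Q$ in a finite family $\mathcal R$, which depends neither on $h$ nor on $w$. By Lemma \ref{thin}, this has probability $o(1)$ as $h\to\infty$. Together with Markov's inequality for $Z$, we obtain
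$$\P(N\geq\lambda h)\leq C_\eps\lambda+o(1)\,.$$
Since $N\leq n$, we have $n\pi\leq\lambda h+n\P(N\geq\lambda h)$. Hence $\pi\leq(D+C_\eps)\lambda+o(1)$ uniformly in $w$, and it remains to let $\lambda\downarrow0$.
\end{proof}

\section{Long crossings along a sequence of scales}\label{secglue}

In this section we work at a negative level. The geometric construction is adapted from \cite{Tas}. Each use of positive association is replaced by Corollary \ref{boost}, and the room needed for the translations is provided by Proposition \ref{lengthen}.

\begin{proposition}\label{longcrossing}
Let $\eps>0$, $\eta_0\in(0,1)$, and $M\geq1$. There exist rectangles $Q$ of arbitrarily large width $a$, and of length at least $Ma$, such that $\P(L_Q>-3\eps)\geq1-\eta_0$.
\end{proposition}

\begin{proof}
{\it Step 1 (choice of the widths).} Set $n:=\lceil24M^2\rceil+1$ and $\eta:=\eta_0/(8n)$. For an integer $h$, let $w(h)$ be the supremum of the integers $w$ such that
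\begin{equation}\label{defw}
\P\big(H(w,h)>-\eps\big)\geq1-\eta\,.
\end{equation}
By \eqref{duality} and Lemma \ref{thin}, we have $w(h)\geq\lfloor h/A\rfloor$ for $h$ large. If $w(h)\geq Mh$ for infinitely many $h$, there is nothing to prove. We thus assume that $w(h)<Mh$ for all large $h$.

We fix an integer $W\geq2$ so large that the right hand side of \eqref{boost1} is at most $\eta$ whenever $\P(T_\cP\geq t)\geq\eta/12$, and we set $v(h):=w(h)-8W$. By the maximality of $w(h)$,
$$\P\big(H(w(h)+1,h)>\eps\big)\leq\P\big(H(w(h)+1,h)>-\eps\big)<1-\eta\,.$$
Proposition \ref{lengthen} with $D=8W+1$ now gives $\P(H(v(h),h)>2\eps)\leq1-\eta/2$ for $h$ large. In view of \eqref{duality}, this means that
\begin{equation}\label{narrow}
\P\big(V(v(h),h)\geq-2\eps\big)\geq\eta/2\,.
\end{equation}

\noindent{\it Step 2 (choice of the scale).} For a closed interval $I$, consider the vertical crossings of $[-v(h)/2,v(h)/2]\times[0,h]$ which start from $I\times\{0\}$. Let $\pi_h(I)$ be the probability that their threshold is at least $-2\eps$ (with $\pi_h(I)=0$ if there is no such crossing). The set function $\pi_h$ is monotone and subadditive, and $\pi_h(\R)\geq\eta/2$ by \eqref{narrow}. We define
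$$x_+(h):=\sup\big\{x:\pi_h([x,\infty))\geq\eta/8\big\}\,,\qquad x_-(h):=\inf\big\{x:\pi_h((-\infty,x])\geq\eta/8\big\}\,.$$
By subadditivity, $-v(h)/2\leq x_-(h)\leq x_+(h)\leq v(h)/2$, and
\begin{equation}\label{pinned}
\pi_h\big([x_-(h)-1,x_+(h)+1]\big)\geq\eta/4\,.
\end{equation}
The quantity $\alpha(h):=x_+(h)-x_-(h)+W$ satisfies $W\leq\alpha(h)\leq Mh+W$. It cannot be multiplied by more than $3$ each time $h$ is doubled. Hence there exist arbitrarily large $h$ such that
\begin{equation}\label{goodscale}
\alpha(2h)\leq3\alpha(h)\,.
\end{equation}
We fix such an $h$, and we write $x_\pm=x_\pm(h)$. In the rest of the proof, all crossings are required to lie in $\{f>-3\eps\}$.

\noindent{\it Step 3 (gluing two crossings).} Let
$$Q_0:=[-w(h)/2,w(h)/2]\times[0,h]\,,\qquad J:=[x_-+1-2W,\ x_+-1+2W]\,.$$
The length of $J$ is at least $\alpha(h)+2W$. We have $\pi_h([x_+-1,\infty))\geq\eta/8$. We translate the corresponding family of crossings by $3We_1$, and we apply \eqref{boost1}. Since $w(h)=v(h)+8W$, we find that the following event has probability at least $1-\eta$:
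\begin{enumerate}
\item[(a)] $Q_0$ has a vertical crossing starting from $[\max J,\infty)\times\{0\}$.
\end{enumerate}
Translating by $-3We_1$ instead, we get the same bound for the event
\begin{enumerate}
\item[(b)] $Q_0$ has a vertical crossing starting from $(-\infty,\min J]\times\{0\}$.
\end{enumerate}

By \eqref{pinned} at scale $2h$ and \eqref{goodscale}, there is an interval $I$ of length at most $\alpha(h)$ with $\pi_{2h}(I)\geq\eta/12$. We choose $x_0$ such that $I+[-W,W]+x_0\subset J$. Then $|x_0|\leq2Mh$ for $h$ large, and we set
$$Q_+:=[x_0-w(2h)/2,\ x_0+w(2h)/2]\times[0,2h]\,.$$
By \eqref{boost1} again, the following event has probability at least $1-\eta$:
\begin{enumerate}
\item[(c)] $Q_+$ has a vertical crossing starting from $J\times\{0\}$.
\end{enumerate}

The point reflection $x\mapsto(0,h)-x$ preserves $Q_0$ and the law of $f$. It maps $Q_+$ onto $Q_-:=Q_+-\zeta$, where $\zeta:=(2x_0,h)$. Let $\mathcal G$ be the event that (a), (b), (c) and their three images under this reflection occur, and that both $Q_0$ and $Q_+$ have a horizontal crossing. Recalling \eqref{defw}, we have $\P(\mathcal G)\geq1-8\eta$.

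Assume that $\mathcal G$ occurs. The horizontal crossing of $Q_0$ meets the four vertical crossings of $Q_0$. In particular, together with (a) and (b), it contains a path in $Q_0$ whose endpoints lie on the line $\{x_2=0\}$, one on each side of $J$. The crossing in (c) starts between these endpoints, stays in the upper half plane, and reaches height $2h$. It must therefore meet this path. The same argument applies to the reflected crossings. We conclude that $\{f>-3\eps\}\cap(Q_0\cup Q_+\cup Q_-)$ has a path connected subset containing a vertical crossing of $Q_-$ and a horizontal crossing of $Q_+$.

\noindent{\it Step 4 (iteration).} With probability at least $1-8n\eta=1-\eta_0$, the translates of $\mathcal G$ by $i\zeta$ occur for all $i\in\{0,\ldots,n-1\}$. As $Q_-+(i+1)\zeta=Q_++i\zeta$, two consecutive sets given by Step 3 meet each other. The rectangles $Q_0$ and $Q_\pm$ are contained in $B(0,6Mh)$. We thus obtain a path in $\{f>-3\eps\}$ from $B(0,6Mh)$ to $B((n-1)\zeta,6Mh)$, which stays within distance $6Mh$ of the line $\R\zeta$. Since $|\zeta|\geq h$, it contains a lengthwise crossing of a deterministic rectangle of width $12Mh$ and length $(n-1)h-12Mh\geq12M^2h$.
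\end{proof}

\begin{corollary}\label{liminf}
For every $\eps>0$, we have $\liminf_{r\to\infty}p(r,\eps)=0$.
\end{corollary}

\begin{proof}
Let $Q$ be a rectangle of width $a$ and length $Ma$. We place two translates of $Q$ with centers at distance $2a$ from the origin, on opposite sides, in the direction of the width. We add their two images under the rotation of angle $\vartheta$. We fix $M\geq2$, depending only on $\vartheta$, so large that any four lengthwise crossings of these rectangles separate $B(0,a)$ from the complement of $B(0,2Ma)$.

Let $\eta_0\in(0,1)$. By Proposition \ref{longcrossing} and (H1), for some arbitrarily large $a$, these four crossings exist in $\{f>-3\eps\}$ with probability at least $1-4\eta_0$. Changing the sign of $f$, we see that $\{f>3\eps\}$ contains a path from $B(0,a)$ to the complement of $B(0,2Ma)$ with probability at most $4\eta_0$.

Set $r:=6Ma$. A path of diameter at least $r$ in $\overline B(0,2r)$ starts in one of $CM^2$ balls $B(x,a)$ with $x\in a\Z^2$, and it leaves $B(x,2Ma)$. Hence $p(r,3\eps)\leq CM^2\eta_0$. Since $\eta_0$ and $\eps$ are arbitrary, the proof is complete.
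\end{proof}

\section{Decay at all scales and the critical level}\label{secall}

\subsection{A renormalization inequality}

The correlations along the $k$ lines are now dealt with by means of Lemma \ref{thin}.

\begin{lemma}\label{renorm}
There exist constants $L\geq e$ and $C_1\geq1$ such that for all $r\geq1$, $t\geq\eps>0$, and $\delta>0$,
\begin{equation}\label{recursion}
p(Lr,t+\delta)\leq C_1\Big(p(r,t)^2+K(r)\delta^{-2}+q(r,\eps)\Big)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma\subset\{f>t+\delta\}\cap\overline B(0,2Lr)$ be a path of diameter at least $Lr$, and let $y$ be its starting point. We distinguish two cases.

\noindent{\it Case 1.} There is a point $y'\in\Gamma$ with $|(y-y')\cdot u_j|\geq10r$ for every $j$. Each of the points $y$ and $y'$ is an endpoint of a subpath of diameter $r$. Let $x,x'\in r\Z^2$ be at distance at most $r$ from $y,y'$ respectively. Then $S(x,r)>t+\delta$ and $S(x',r)>t+\delta$. For every $j$, the projections of $\overline B(x,2r)$ and $\overline B(x',2r)$ on $\R u_j$ are at distance at least $4r$. By (H2) and Lemma \ref{decoupling}, for a given pair $(x,x')$ with this property, the event has probability at most $p(r,t)^2+kK(r)\delta^{-2}$. There are at most $CL^4$ such pairs.

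\noindent{\it Case 2.} Otherwise, $\Gamma$ is contained in the union of the $k$ strips $\{x:|(x-y)\cdot u_j|\leq10r\}$. Since the $u_j$'s are pairwise non parallel, these strips are pairwise disjoint outside $B(y,C_2r)$ for some constant $C_2$. On the other hand, $\Gamma$ has a point at distance at least $Lr/2$ from $y$. We fix $L\geq e$ such that $L/2-C_2-12\geq22A$. Then $\Gamma$ has a subpath going from $\partial B(y,C_2r)$ to $\partial B(y,Lr/2)$ inside a single strip. Let $x\in r\Z^2$ be at distance at most $r$ from $y$. This subpath contains a lengthwise crossing of a rectangle of width $22r$ and length $22Ar$, chosen among $2k$ rectangles depending only on $x$. The total probability of this case is at most $CL^2q(r,\eps)$.
\end{proof}

\begin{proposition}\label{allscales}
For every $\eps>0$, we have $p(r,\eps)\to0$ as $r\to\infty$.
\end{proposition}

\begin{proof}
Let $\delta_n:=\beta(n+1)^{-1-\gamma/4}$, where $\beta$ is chosen so that $\sum_{n\geq0}\delta_n=\eps$. Given $r_0\geq e$, we set
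$$r_n:=L^nr_0\,,\qquad p_n:=p\Big(r_n,\ \eps+\sum_{i<n}\delta_i\Big)\,,\qquad e_n:=K(r_n)\delta_n^{-2}+q(r_n,\eps)\,.$$
By \eqref{recursion}, $p_{n+1}\leq C_1(p_n^2+e_n)$. Moreover,
$$K(r_n)\delta_n^{-2}\leq C_0\beta^{-2}(n+\log r_0)^{-\gamma/2}\,.$$
Together with Lemma \ref{thin}, this shows that $e_n\to0$ as $n\to\infty$, and that $\sup_ne_n\to0$ as $r_0\to\infty$. By Corollary \ref{liminf}, we can therefore choose $r_0$ such that
$$p_0\leq\frac1{2C_1}\qquad\text{and}\qquad\sup_ne_n\leq\frac1{4C_1^2}\,.$$
By induction, $p_n\leq1/(2C_1)$ for every $n$. Then $p_{n+1}\leq p_n/2+C_1e_n$, so that $p_n\to0$. Finally, for $r\in[r_n,Lr_n]$, estimate \eqref{cover} gives $p(r,2\eps)\leq CL^2p_n$. As $\eps$ is arbitrary, the result follows.
\end{proof}

\subsection{Proof of the main results}

Theorem \ref{main1} being a particular case of Theorem \ref{main2}, we only have to prove the latter.

\begin{proof}[Proof of Theorem \ref{main2}]
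{\it Step 1 (the decay estimate).} Let $\ell>0$, and let $\cP$ be the family of paths of diameter at least $r$ in $\overline B(0,3r)$. By \eqref{cover} and Proposition \ref{allscales}, we have $\P(T_\cP\leq\ell/2)\geq1/2$ for $r$ large. For $|z|\leq r$, the ball $\overline B(0,2r)$ is contained in $\overline B(ze_1,3r)$, and thus $S(0,r)\leq T_{\cP+ze_1}$. Applying \eqref{boost2} with $t=\eps=\ell/2$ and $W=\lfloor r\rfloor$, we obtain \eqref{decay}.

\noindent{\it Step 2 (circuits).} For $n\geq1$, consider the four rectangles of width $2^n$ and length $2^{n+2}$ whose union is the annulus
$$\mathcal A_n:=[-2^{n+1},2^{n+1}]^2\setminus(-2^n,2^n)^2\,,$$
together with the rectangle $[2^n,2^{n+2}]\times[0,2^n]$. If one of these five rectangles has no lengthwise crossing in $\{f<\ell\}$, then by duality $\{f>\ell/2\}\cap\overline B(0,2^{n+3})$ contains a path of diameter at least $2^n$. By \eqref{cover} and \eqref{decay}, this has probability at most $Ce^{-c\ell\sqrt n}$ for $n$ large.

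By the Borel--Cantelli lemma, almost surely the five crossings exist for all large $n$. The first four contain a circuit in $\mathcal A_n$ surrounding the origin, and the fifth one connects it to the circuit in $\mathcal A_{n+1}$. Hence $\{f<\ell\}$ has an unbounded component containing circuits around every bounded set. Almost surely this holds for all rational $\ell>0$, and then for all $\ell>0$ by monotonicity. It also holds for $-f$.

\noindent{\it Step 3 (conclusion).} Let $\ell>0$. Every unbounded connected set meets one of the circuits of Step 2. Consequently, $\{f\leq\ell\}$ has exactly one unbounded component, and $\{f\geq\ell\}$ has none. Applying the second statement to $-f$, we find that $\{f\leq-\ell\}$ has only bounded components. This proves (i) and (ii). Since $\{f=\ell\}\subset\{f\geq\ell\}$ and $\{f=-\ell\}\subset\{f\leq-\ell\}$, it proves (iii) as well.
\end{proof}

\begin{remark}\label{rempoly}
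For a nonzero additive field \eqref{additive}, the probability in \eqref{decay} decays at most polynomially. Indeed, let $\Gamma$ be a segment of length $r$ starting from the origin and orthogonal to $u_1$. On $\Gamma$, the field is the sum of the constant $g_1(0)$ and of an independent stationary Gaussian process. With probability at least $1/2$, this process stays above $-C\sqrt{\log r}$ on $\Gamma$. Hence
$$p(r,\ell)\geq\frac12\,\P\Big(g_1(0)>\ell+C\sqrt{\log r}\Big)\geq r^{-C'}$$
for $r$ large and some constant $C'$. We do not know the true rate of decay for $k\geq3$.
\end{remark}

\end{document}
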